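# Skeletons of stable maps in every genus: realizability and enumeration in toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tropicalization of the space of genus $g$ maps to a toric variety of dimension $r$, for arbitrary $g$ and $r$. Every tropical stable map can be simplified, by merging and sliding its legs, to one with boundedly many legs that lifts to exactly the same algebraic curves. The bound depends on $g$ and $r$ but not on the degree. It follows that tropical realizability is decidable in polynomial time in every fixed genus and dimension. The simplification also preserves tropical multiplicities up to explicit lattice indices. This gives a correspondence theorem for actual, rather than virtual, counts of curves of any genus, in which each multiplicity is computed on a tropical curve with boundedly many legs.

## 1. Introduction

Ranganathan [R1] identified the skeleton of the space of rational curves in a toric variety with the space of tropical stable maps, and deduced the Nishinou–Siebert correspondence [NS]. In positive genus the identification fails, and two questions take its place: which tropical maps come from algebraic curves, and with what multiplicity should they be counted? Our aim is to show that, in each genus and dimension, both questions reduce to curves with a bounded number of punctures. There are three results.

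**I. The realizability problem.** We attach to every tropical curve a *kernel* with boundedly many legs, which is realizable exactly when the original curve is. We make no assumption on superabundance, valences, vertex genera or edge lengths. See Theorem A.

**II. Deciding realizability.** The space of maps has dimension growing with the degree, so direct elimination is not efficient. Passing to the kernel gives a polynomial time algorithm. See Theorem B.

**III. Correspondence in higher genus.** The number of genus $g$ curves meeting general translates of subtori is a weighted count of tropical curves, superabundant ones included. Each weight is the weight of the kernel times explicit lattice indices. See Theorem C.

### 1.1. Formal statement of results

Let $N$ be a lattice of rank $r\ge1$, let $T=N\otimes\mathbb G_m$, and fix $g\geq 1$. A logarithmic map from a smooth curve to a toric compactification of $T$ is a morphism $f:C\setminus\{p_1,\dots,p_n\}\to T$. It has a contact order $v_i\in N$ at each $p_i$, and the fan plays no role.

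A *tropical curve* $\Gamma$ will mean a stable metric graph of genus $g$, with vertex genera and $n$ labelled legs, together with vectors $v_i\in N$ on the legs that sum to zero. A tropical stable map is a balanced map $h:\Gamma\to N_{\mathbb R}$ with integer slopes and with slope $v_i$ on leg $i$. It is determined by $\Gamma$ up to translation. The *core* $\Sigma\subset\Gamma$ is the smallest connected subgraph of genus $g$.

Let $C$ be a smooth projective curve over an algebraically closed non-archimedean extension of the trivially valued field $\mathbb C$, with its minimal skeleton identified with $\Sigma$. We say that $\Gamma$ *lifts to $C$* if, after a field extension, there are points $p_i\in C$ with skeleton $\Gamma$ and a map $f$ with contact orders $v_i$. By the slope formula [BPR], a translate of $f$ then tropicalizes to $h$. We call $\Gamma$ *realizable* if it lifts to some $C$. Put
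$$B=(8g)^{r+1}(rg+2)^2,\qquad n(g,r)=5gB\,2^B .$$

**Theorem A.** *An explicit combinatorial procedure turns every tropical curve $\Gamma$ into a tropical curve $\Gamma^\flat$ with the same core and at most $n(g,r)$ legs, such that for every $C$,*
$$\Gamma\text{ lifts to }C\iff\Gamma^\flat\text{ lifts to }C.$$
*In particular, $\Gamma$ is realizable if and only if $\Gamma^\flat$ is.*

We call $\Gamma^\flat$ a *kernel* of $\Gamma$. The procedure involves choices, but it does not depend on $C$.

**Theorem B.** *Fix $g$ and $r$. There is a deterministic algorithm that decides whether a tropical curve with rational edge lengths is realizable. Its running time is polynomial in the bit size of the input and in the degree $\sum\|v_i\|$.*

For the enumerative statement, put $d=3g-3+n-rg$. Suppose that some legs, including the first, have contact order zero, and choose a subtorus $T_i$ for each of them. Assume that $T'=\prod T/T_i$ has dimension $d+r$. Consider the maps for which each $f(p_i)$ lies on a given general translate of $T_i$. Let $\mathcal N$ be the number of reduced isolated solutions, weighted by $1/|\mathrm{Aut}|$.

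Let $L(\Gamma)\subset\mathbb R$ be the group generated by the edge lengths, and call its rank the *rank* of $\Gamma$. Let $L(\Gamma,h)$ be generated by $L(\Gamma)$ and the coordinates of the image of the first leg. In Section 5.1 we define a multiplicity $m(\Gamma)\in\mathbb Q_{\geq0}$ for curves of rank at least $d$. It does not depend on the incidence conditions.

**Theorem C.** *Let $\gamma\in\operatorname{trop}(T')$ have $\mathbb Q$-linearly independent coordinates, generating a group $L(\gamma)$.*

1. *We have*
$$\mathcal N=\sum_{(\Gamma,h)} m(\Gamma)\,[L(\Gamma,h):L(\gamma)],$$
*where the sum is over tropical stable maps that evaluate to $\gamma$ and have $\Gamma$ of rank $d$.*
2. *If $\Gamma$ has rank $d$, then $m(\Gamma)=0$ if and only if $m(\Gamma^\flat)=0$. Otherwise $m(\Gamma)/m(\Gamma^\flat)$ is the product of the explicit factors (5.1) over the steps of the procedure.*

Part (1) is a valuative form of the Sturmfels–Tevelev formula [ST]. The new content is part (2).

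### 1.2. Related results and future directions

Non-superabundant curves were treated by Mikhalkin, Nishinou, Tyomkin, and Cheung–Fantini–Park–Ulirsch [Mi, Ni, Ty, CFPU]. In genus one, Speyer introduced well-spacedness [Sp], and the condition was completed in [RSW]. The genus one correspondence theorem was proved recently by Cela and Koyama [CK]; see also [Ko2].

In higher genus there are necessary conditions due to Katz [Ka], sufficient conditions for chains of cycles [JR], and new kinds of superabundance [Ko1]. The realizable locus is known to be closed and polyhedral [R2]. Algorithms for curves inside a tropical plane appear in [BG], and virtual counts are treated tropically in [MR, Pa]. We know of no earlier bound independent of the degree that holds in all genera and dimensions.

Our proof works in the Jacobian, as in [BR]. A map with contact orders $v_i$ exists exactly when $\sum v_i\otimes[p_i]=0$, and this is a system of only $rg$ equations. If there are many legs, then moving certain legs changes the sum so little that others can compensate. These legs can be recognized on $\Gamma$ because norms of differentials have bounded slopes, a fact used by Katz, Rabinoff and Zureick-Brown in the Chabauty method [KRZB]. The minimization in Lemma 3.2.1 is modelled on the duality in valuated matroid intersection [Mu].

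We do not give a closed combinatorial criterion, or a closed multiplicity formula, for the kernels themselves. That problem already contains the existence of curves with prescribed torsion relations among marked points. We have not optimized $n(g,r)$, and residue characteristic zero is used throughout.

## 2. Preliminaries

Throughout, $K$ is an algebraically closed, spherically complete extension of $\mathbb C$ with value group $\mathbb R$, and $\mathfrak m$ is the maximal ideal of its valuation ring $K^\circ$. We enlarge $K$ when convenient. We put
$$c=rg,\qquad s_0=c^2+c+1,\qquad s=(c+2)^2\ge s_0+2c .$$

### 2.1. Berkovich curves and differentials

We use the structure theory in [BPR]. The skeleton of $(C,p)$ is the union of $\Sigma$ and the rays from $\Sigma$ to the points $p_i$. A *branch* at $u\in\Gamma$ is the part of $\Gamma$ lying beyond $u$ in one tangent direction pointing away from $\Sigma$. It corresponds to an open disc in $C^{\mathrm{an}}$ with boundary $u$.

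For $\omega\in H^0(C,\Omega^1)$, let $\|\omega\|_y$ be its norm in the dualizing sheaf of a semistable model having $y$ as a vertex. On a disc or annulus with coordinate $z$, write $\omega=\sum a_kz^k\,dz/z$. At the point of radius $e^{-x}$,
$$\|\omega\|=\max_k|a_k|e^{-kx}.\tag{2.1}$$
On an open unit disc only $k\ge1$ occurs, and the formula also holds at the boundary. Hence, if $u$ lies at distance $\ell$ from $y$ in a branch at $y$,
$$\|\omega\|_u\le e^{-\ell}\|\omega\|_y.\tag{2.2}$$

On a disc, and along an edge of $\Sigma$, the maximum in (2.1) is attained with $|k|\le 2g-1$. On a disc this holds because $\omega$ has at most $2g-2$ zeros. On $\Sigma$, the function $F=-\log\|\omega\|$ satisfies $\operatorname{div}F+K_\Sigma\ge0$ [KRZB, §3.5]. Its divisor is thus a difference of effective divisors of degree $2g-2$, which bounds its slopes by $2g-2$.

Let $J$ be the Jacobian, $\mathcal J$ its semiabelian model, and $J^+$ the kernel of reduction. In residue characteristic zero, the logarithm is an isomorphism from $J^+$ onto $\mathfrak m\operatorname{Lie}\mathcal J\subset H^0(C,\Omega^1)^\vee$. If $p,q$ lie in an open disc with boundary $u$, then $[q-p]\in J^+$, and its logarithm is termwise integration. There is therefore $\rho<1$ such that
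$$\Big|\int_p^q\omega\Big|\le\rho\,\|\omega\|_u\quad\text{for all }\omega.\tag{2.3}$$

### 2.2. Reduction

Let $\mathcal Y$ be a flat $K^\circ$-scheme of finite type, or an admissible formal scheme. If its generic fiber has pure dimension $e$, so does its special fiber, and every closed point of the special fiber lifts to a $K^\circ$-point. We also need the following standard fact.

**Lemma 2.2.1.** *Let $\mathcal Y$ be flat of finite type over $K^\circ$. Let $q$ be a closed point of the special fiber, and let $\varphi$ be regular near $q$. The supremum of $|\varphi|$ over the lifts of $q$ is less than $1$ if and only if $\varphi$ vanishes on every component of the special fiber through $q$.*

*Proof.* If $\varphi$ vanishes on these components, then near $q$ a power of $\varphi$ is divisible by an element of $\mathfrak m$.

Suppose instead that $\varphi$ is nonzero at the generic point $\eta$ of one of them. Take a valuation ring dominating $\mathcal O_{\mathcal Y,\eta}$ in the function field of a component of the generic fiber. Compose it with a valuation of its residue field centered at $q$. This gives a lift of $q$ over a valued extension of $K$, with $\operatorname{val}\varphi<\operatorname{val}\pi$ for all nonzero $\pi\in\mathfrak m$. By model completeness of algebraically closed valued fields [Ro], for each $\pi$ there is such a lift over $K$. ∎

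### 2.3. The space of maps

Put $\Phi_v(p)=\sum v_i\otimes[p_i]\in N\otimes J$, and let $Z_v\subset\mathcal M_{g,n}$ be the zero locus of $\Phi_v$. The space of maps is a $T$-torsor over $Z_v$. A point of $Z_v$ is *unobstructed* if $\Phi_v$ is transverse to the zero section there. Let $W_v$ be the closure of the unobstructed locus. It has pure dimension $d$.

The letter $X$ will stand for either $Z$ or $W$. Theorem A uses $Z$, and Theorem C uses $W$. Every component of $X_v$ has codimension at most $c$, and this remains true after pulling back to any smooth variety or analytic space. We fix $C$ and say that $\Gamma$ *lifts in $X$* if some configuration $p$ on $C$ has skeleton $\Gamma$ and $(C,p)\in X_v$.

**Lemma 2.3.1.** *For fixed $C$ and $v$, the set of $\Gamma$ that lift in $X$ is closed.*

*Proof.* The skeleton is determined by the retractions of the $p_i$ to $\Sigma$ and the lengths of the pairwise overlaps of their rays. These are continuous functions on the compact space $(C^n)^{\mathrm{an}}$, and an overlap is infinite exactly on a diagonal. Apply this to the closure of the fiber of $X_v$ in $C^n$. ∎

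Let $N'\subset N_{\mathbb Q}$ be a subspace. Call $p$ *submersive* for $N'$ if the derivatives of $\Phi_v$ with respect to the points $p_i$ with $v_i\in N'$ span $N'\otimes\operatorname{Lie}J$.

**Lemma 2.3.2.** *Let $(C,p)\in Z_v$ and $(C,p')\in Z_{v'}$ be submersive for $N'$. Suppose that their markings with contact order outside $N'$ coincide, and have the same contact orders modulo $N'$. Then $(C,p)\in W_v$ if and only if $(C,p')\in W_{v'}$.*

*Proof.* Forget the other markings, and let $Y$ be the corresponding zero locus for the lattice $N/(N\cap N')$. Over $Y$, the section $\Phi_v$ takes values in $(N\cap N')\otimes J$. So $Z_v\to Y$ is smooth at submersive points, and such a point is unobstructed exactly when its image is. Smooth maps are open, so membership in $W_v$ depends only on the image in $Y$. The same description holds for $v'$. ∎

## 3. Shields

### 3.1. Spines and shields

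Give $\Sigma$ its minimal vertex set. If $\Sigma$ is a circle, use one vertex of $\Gamma$.

**Definition 3.1.1.** A *spine* in $\Gamma$ is one of the following. Each comes with a coordinate $x$ and a set $\mathcal K$ of slopes.

1. A vertex of $\Gamma$, with $x=0$ and $\mathcal K=\{0\}$.
2. An open edge of $\Sigma$, with $x$ the distance from one end and $\mathcal K=\{k\in\mathbb Z:|k|\le2g-1\}$.
3. The open ray from $\Sigma$ to the infinite point of a leg, with $x$ the distance from $\Sigma$ and $\mathcal K=\{1,\dots,2g-1\}$.

A *tooth* is a branch at a point of the spine that is disjoint from the spine. A single leg attached to the spine is a tooth.

Let $u$ lie on the spine or in a tooth. Write $y(u)$ for the point of the spine to which it retracts, and $\ell(u)$ for its distance from $y(u)$. Its *weights* are
$$w_k(u)=k\,x(y(u))+\ell(u),\qquad k\in\mathcal K .$$
For a leg $j$, let $u_j$ be its finite vertex, and put $y_j=y(u_j)$ and $\ell_j=\ell(u_j)$.

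**Definition 3.1.2.** A *shield* consists of a spine, a subspace $N'\subset N_{\mathbb Q}$, and a set $A$ of legs that lie in distinct teeth and have contact orders in $N'$. A point $u$ is *$t$-shielded* if, for every $k\in\mathcal K$ and every hyperplane $H\subset N'$, at least $t$ legs $j\in A$ satisfy
$$v_j\notin H\qquad\text{and}\qquad w_k(u_j)\le w_k(u).$$

We allow $N'=0$ and $A=\emptyset$. Then the condition is empty and the rest of this section is trivial.

### 3.2. The norm attached to a shield

Fix a configuration on $C$ with skeleton $\Gamma$, and a shield with at least one $s_0$-shielded point. By Section 2.1 there are seminorms $\nu_k$ on $H^0(C,\Omega^1)$ such that, along the spine,
$$\|\omega\|_y=\max_{k\in\mathcal K}\nu_k(\omega)e^{-kx(y)}.$$

Let $\Theta=\operatorname{Hom}_{\mathbb Q}(N',H^0(C,\Omega^1))$. It is dual to $N'\otimes\operatorname{Lie}J$ and has dimension $D\le c$. For $j\in A$, define a seminorm
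$$|\theta|_j=e^{-\ell_j}\|\theta(v_j)\|_{y_j}=\max_k\nu_k(\theta(v_j))\,e^{-w_k(u_j)}.$$
It measures the change in $\Phi_v$ available by moving $p_j$ without changing $\Gamma$.

Given a norm on $\Theta$, write $\overline\Theta$ for its closed unit ball modulo its open unit ball. Every norm has an orthonormal basis, by our assumptions on $K$.

**Lemma 3.2.1.** *There are numbers $\alpha_j\ge0$ such that $|\theta|=\max_je^{-\alpha_j}|\theta|_j$ is a norm with the following properties.*

1. *If $u$ is $s_0$-shielded and $v\in N'$, then $\|\theta(v)\|_u\le|\theta|$ for all $\theta$.*
2. *For every subspace $U\subset\overline\Theta$, there are at least $(c+1)\dim U$ legs $j$ such that $e^{-\alpha_j}|\theta|_j=1$ for some $\theta$ reducing into $U$.*

*Proof.* Let $u$ be $s_0$-shielded and suppose $\theta(v)\ne0$. By (2.2), there is $k$ with $\|\theta(v)\|_u\le\nu_k(\theta(v))e^{-w_k(u)}$. Since $\mathbb Q$ is trivially valued, the vectors $v'$ with $\nu_k(\theta(v'))<\nu_k(\theta(v))$ form a proper subspace of $N'$. Apply Definition 3.1.2 to a hyperplane containing it. We obtain
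$$|\theta|_j\ge\|\theta(v)\|_u>0\quad\text{for at least }s_0\text{ legs }j.\tag{3.1}$$

For $\alpha\in\mathbb R_{\ge0}^A$, let $V(\alpha)$ be the logarithm of the norm of a fixed generator of $\det\Theta$, for the norm $\max_je^{-\alpha_j}|\cdot|_j$. Consider the continuous function
$$E(\alpha)=(c+1)V(\alpha)+\sum_j\alpha_j .$$
Put $M=(c+1)D<s_0$. By (3.1), the maximum of the seminorms is still a norm after any $M$ of them are omitted. Let $\alpha^*$ be the $(M+1)$-st largest coordinate of $\alpha$. Then
$$V(\alpha)\ge\text{const}-D\alpha^*,\qquad\sum_j\alpha_j\ge\max_j\alpha_j+M\alpha^* .$$
Thus $E(\alpha)\ge\text{const}+\max_j\alpha_j$, and $E$ attains its minimum on a nonempty compact set. Let $\alpha$ be the lexicographically smallest minimizer.

Decrease all positive $\alpha_j$ by a small $\varepsilon$. This increases $V$ by at most $D\varepsilon$, so at most $M$ of the $\alpha_j$ are positive. One of the legs in (3.1) therefore has $\alpha_j=0$. This proves (1).

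For (2), lift a basis of $U$ to part of an orthonormal basis of $\Theta$. Increase $\alpha_j$ by a small $\varepsilon$ for the legs $j$ in question. The norms of the lifted vectors drop by a factor $e^{-\varepsilon}$, and no norm increases. So $V$ drops by at least $\varepsilon\dim U$, and minimality gives the bound. ∎

### 3.3. Absorbing small errors

Choose $\pi_j\in K$ with $|\pi_j|=e^{-\ell_j-\alpha_j}$. Let $C_{y_j}$ be the residue curve at $y_j$. Near a general point of it, or near the point corresponding to a tooth, choose an étale coordinate $z_j$ on a model. If $|\theta|\le1$, the function $\pi_j\theta(v_j)/dz_j$ is bounded by $1$. Reducing it and evaluating at $\bar q\in C_{y_j}$ defines a linear form $\lambda_j(\bar q)$ on $\overline\Theta$, well defined up to a nonzero scalar.

A subset $S\subset A$ is *good* for $p$ if the forms $\lambda_j(\bar p_j)$, $j\in S$, are a basis of $\overline\Theta^\vee$. We call $p$ good if it has a good subset. A good configuration is submersive for $N'$.

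**Proposition 3.3.1.** *Let $p\in X_v$ have skeleton $\Gamma$. There is a connected analytic family of configurations in $X_v$, all with skeleton $\Gamma$, that contains $p$ and a good configuration. Only points in teeth meeting $A$ move in this family.*

*Proof.* For $j\in A$, take a smooth formal affine open $\mathfrak U_j$ of a model of $C$, with irreducible special fiber in $C_{y_j}$. Choose it to contain the tooth of $j$ as a residue disc, to have an étale coordinate $z_j$, and to avoid the marked points outside the teeth meeting $A$.

Given $q\in\mathfrak U_j(K^\circ)$, translate the tooth to $q$. That is, replace each of its marked points $p_i$ by the point in the residue disc of $q$ with coordinate $z_j(q)+z_j(p_i)-z_j(p_j)$. This depends analytically on $q$ and preserves distances within the tooth. Shrink $\prod\mathfrak U_j$ to an affine neighborhood of $p$ on which distinct teeth stay distinct. We obtain a family with skeleton $\Gamma$ over a smooth affinoid of dimension $|A|$.

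Take an irreducible component, through $p$, of the preimage of $X_v$. It has codimension at most $c$. Its reduction therefore has a component $Q$ of codimension at most $c$ in $\prod_jC_{y_j}$. After omitting at most $c$ indices, $Q$ dominates the product of the remaining factors.

Let $L_j\subset\overline\Theta^\vee$ be the span of the forms $\lambda_j(\bar q)$. Its annihilator consists of the reductions of those $\theta$ with $e^{-\alpha_j}|\theta|_j<1$. By Lemma 3.2.1(2), for every nonzero $U\subset\overline\Theta$, at least $(c+1)\dim U-c\ge\dim U$ of the remaining $L_j$ are nonzero on $U$. By Rado's theorem [Ra], $\overline\Theta^\vee$ has a basis whose vectors lie in distinct remaining $L_j$. Determinants are multilinear, so the corresponding $\lambda_j$ form a basis at a general point of $Q$. Any lift of that point is good. ∎

Call $\delta\in N\otimes J^+$ *small* if $\log\delta$ lies in $\Theta^\vee$ and has dual norm less than $1$. Let $\mathbb D_j$ be the disc $|z_j-z_j(p_j)|<|\pi_j|$ around $p_j$. Moving $p_j$ inside $\mathbb D_j$ changes neither the skeleton nor the collection of good subsets.

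**Proposition 3.3.2.** *Let $S$ be good for $p$, and let $\delta$ be small. There are unique points $p_j'\in\mathbb D_j$, $j\in S$, with*
$$\sum_{j\in S}v_j\otimes[p'_j-p_j]=\delta .$$

*Proof.* Parametrize $\mathbb D_j$ by $z_j-z_j(p_j)=\pi_jt_j$ with $t_j\in\mathfrak m$. The logarithm of the left side, evaluated on $\theta$, has the form
$$\sum_{j\in S}\sum_{k\ge1}a_{jk}(\theta)\,\frac{\pi_j^kt_j^k}{k},\qquad |a_{jk}(\theta)\pi_j^k|\le|\pi_j|\,\|\theta(v_j)\|_{y_j}\le|\theta| .$$
In an orthonormal basis this is a system of $D$ power series over $K^\circ$ without constant terms. Its linear part is invertible modulo $\mathfrak m$, because $S$ is good. It therefore defines a bijection of $\mathfrak m^D$. The logarithm is injective on $N\otimes J^+$, so the result follows. ∎

## 4. The kernel of a tropical curve

### 4.1. Merging legs

Let $a\neq b$ be legs. Let $\tilde v$ be obtained from $v$ by replacing $(v_a,v_b)$ with $(0,v_a+v_b)$. Let $\Gamma/a$ be obtained from $(\Gamma,\tilde v)$ by deleting the leg $a$ and stabilizing. Adding or deleting a leg of contact order zero does not affect lifting in $X$.

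**Lemma 4.1.1.** *Suppose that $a$ and $b$ lie in one branch at an $s_0$-shielded point, that $v_a\in N'$, and that neither leg lies in a tooth meeting $A$. Then $(\Gamma,v)$ lifts in $X$ if and only if $(\Gamma,\tilde v)$ does.*

*Proof.* The difference $\Phi_{\tilde v}(p)-\Phi_v(p)=v_a\otimes[p_b-p_a]$ is small, by (2.3) and Lemma 3.2.1(1). Given a lift for either vector, make it good by Proposition 3.3.1. Then cancel the difference by Proposition 3.3.2. The result lies in $X$ by Lemma 2.3.2. ∎

We also need the boundary case, in which $a$ and $b$ separate exactly at the shielded point.

**Proposition 4.1.2.** *Suppose that $a$ lies in a tooth, that $v_a\in N'$, and that $u=u_a$ is $s$-shielded. Suppose that the closed ray from $\Sigma$ to $b$ contains $u$, and that neither $a$ nor $b$ lies in a tooth meeting $A$. Then $\Gamma$ lifts in $X$ if and only if $\Gamma/a$ does.*

*Proof.* Add a leg of contact order zero at every vertex. This keeps the vertices of $\Gamma$ in the skeleton when other legs move.

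Suppose that $\Gamma/a$ lifts. Move the root of $a$ a small distance $\varepsilon$ towards $b$, obtaining $\Gamma^\varepsilon$. Then $(\Gamma^\varepsilon,\tilde v)$ lifts, so $(\Gamma^\varepsilon,v)$ lifts by Lemma 4.1.1. Lemma 2.3.1 shows that $\Gamma$ lifts.

Conversely, let $p$ be a good lift of $\Gamma$. We will find lifts of nearby curves to which Lemma 4.1.1 applies.

**Step I. The point $p_a$ moves in the reduction.** Fix the marked points outside $A\cup\{a\}$. Let $Y\subset C^{A\cup\{a\}}$ be the closure of the resulting fiber of $X_v$. Let $\mathcal C$ be a strictly semistable model given by the vertices of $\Gamma$, subdividing loops if necessary. Let $\mathcal Y$ be the closure of $Y$ in $\mathcal C^{A\cup\{a\}}$. The components of its special fiber through $\bar p$ lie in
$$P=C_u\times\prod_{j\in A}C_{u_j}$$
and have codimension at most $c$ there.

Moving $p_a$ anywhere in its residue disc makes a small change in $\Phi_v$. By Proposition 3.3.2 and Lemma 2.3.2, every such position occurs on a lift of $\bar p$ in $\mathcal Y$. Apply Lemma 2.2.1 to a coordinate on this disc. We find a component $Q$ through $\bar p$ whose projection to $C_u$ is nonconstant, hence surjective.

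**Step II. Specializing $p_a$ towards $p_b$.** Take a component of the fiber of $Q\to C_u$ over the direction of $b$, and let $q$ be a general point of it. This component has codimension at most $c$ in $\prod_AC_{u_j}$, so it dominates the product of all but at most $c$ factors. Each exceptional coordinate of $q$ equals at most one of the nonexceptional ones. Hence there is $A'\subset A$, with $|A\setminus A'|\le2c$, such that for $j\in A'$ the point $q_j$ differs from the nodes, from the reductions of the fixed markings, and from the other coordinates of $q$.

Let $\varphi$ be the product of the following functions near $q$:

- for each coordinate of $q$ at a node, the local parameter of that node along the component $C_{u_i}$;
- for each coordinate at a fixed marking, the local equation of that marking;
- for each pair of equal coordinates on the same component, the difference of their local parameters.

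Since $\bar p\in Q$ has none of these coincidences, $\varphi$ does not vanish on $Q$. By Lemma 2.2.1, $q$ has lifts with $|\varphi|$ arbitrarily close to $1$. Every factor then has absolute value close to $1$. These lifts are therefore configurations in $X_v$, and their skeletons $\Gamma^\varepsilon$ converge to $\Gamma$.

**Step III. Passing to the limit.** In $\Gamma^\varepsilon$, the legs of $A'$ lie in distinct teeth and have their original vertices. So $u$ is $(s-2c)$-shielded by $A'$. The legs $a$ and $b$ lie in one branch at $u$, outside the teeth meeting $A'$. By Lemma 4.1.1, $(\Gamma^\varepsilon,\tilde v)$ lifts. By Lemma 2.3.1, so does $(\Gamma,\tilde v)$. ∎

### 4.2. Sliding legs

Suppose that the spine is an edge of $\Sigma$, and that $x_-<x_+$ are $s$-shielded points on it. Every point between them is $s$-shielded, since the weights are linear in $x$.

Let $I$ be a set of legs outside $A$, each of which is itself a tooth. Suppose they are attached at points $x_i\in(x_-,x_+)$ and have $v_i\in N'$. Choose integers $\beta_i$ with $\sum_I\beta_iv_i=0$. As long as all the points $x_i+\beta_i\tau$ lie in $(x_-,x_+)$, let $\Gamma_\tau$ be obtained by reattaching the legs at these points.

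**Proposition 4.2.1.** *The curve $\Gamma$ lifts in $X$ if and only if $\Gamma_\tau$ does.*

*Proof.* By symmetry it is enough to start with a good lift $p$ of $\Gamma$. Let $z$ be a coordinate on the closed annulus over $[x_-,x_+]$, oriented so that $\operatorname{val}z$ increases with $x$. For $\operatorname{val}\zeta$ between $0$ and $\tau$, define $p_i(\zeta)$ by $z(p_i(\zeta))=\zeta^{\beta_i}z(p_i)$. Put
$$\delta(\zeta)=\sum_{i\in I}v_i\otimes[p_i(\zeta)-p_i].$$

We claim that $\delta(\zeta)$ is small. Let $G(\zeta)\in N'\otimes\operatorname{Lie}J$ send $\omega=\sum a_kz^kdz/z$ to
$$\sum_{i\in I}v_i\otimes\sum_{k\ne0}\frac{a_k}{k}\big(z(p_i(\zeta))^k-z(p_i)^k\big).$$
All the points stay in the interior of the annulus. So each inner sum is bounded by $\rho\max(\|\omega\|_{x_-},\|\omega\|_{x_+})$ for some fixed $\rho<1$. Integral differentials have norm at most $1$ on $\Sigma$, so $\exp G(\zeta)$ is defined and analytic in $\zeta$.

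The maps $\delta$ and $\exp G$ agree at $\zeta=1$. They pull back invariant forms in the same way, because the terms with $k=0$ cancel by $\sum\beta_iv_i=0$. Hence they are equal. The claim now follows from Lemma 3.2.1(1).

Choose $\zeta$ with valuation $\tau$, avoiding finitely many residue classes. The moved configuration then has skeleton $\Gamma_\tau$. Cancel $\delta(\zeta)$ by Proposition 3.3.2, and apply Lemma 2.3.2. ∎

### 4.3. Proof of Theorem A

We show that if $n>n(g,r)$, one leg can be removed without affecting lifting in $X$, for any $C$. Repeating this step produces $\Gamma^\flat$.

**Step I. Some spine has at least $B$ teeth.** Suppose not. The core has at most $5g$ vertices and edges in total, so fewer than $5gB$ branches are attached to it.

A branch in which every ray has at most $t$ teeth has at most $2^t$ legs. Indeed, if its first vertex has $k+1$ branches, induction gives the bound $(k+1)2^{t-k}\le2^t$. Hence $n\le5gB2^B$, a contradiction.

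**Step II. Constructing a shield.** Choose $B$ teeth of such a spine, and one leg in each. Put $t_e=(8g)^{e+1}s$, so that $t_r=B$. Let $N'$ be a subspace, of smallest possible dimension $e$, that contains the contact orders of at least $t_e$ chosen legs. Keep only those legs.

If $e=0$, let $A=\emptyset$. Otherwise each hyperplane of $N'$ contains the contact orders of fewer than $t_{e-1}$ kept legs. In that case, for each $k\in\mathcal K$, put into $A$ the $t_{e-1}+s$ kept legs of smallest weight $w_k$, breaking ties arbitrarily.

Call the other kept legs *spare*. The vertex of every spare leg is $s$-shielded. There are at least $8s$ spare legs. Since $|\mathcal K|\le4g-1$, there are at least $t_{e-1}+8s$ of them when $e\ge1$.

**Step III. Removing a leg.** Proposition 4.1.2 applies to a spare leg $a$ in each of the following cases.

- The leg $a$ is not a whole tooth. Take for $b$ another leg beyond $u_a$.
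- The leg $a$ is a tooth and the spine is a ray. Take for $b$ the leg defining the ray.
- Two spare legs $a,b$ are attached at the same point of the spine.

We call the passage to $\Gamma'=\Gamma/a$ a *merge*.

Otherwise the spine is an edge of $\Sigma$, and the spare legs are attached directly to it at distinct points. Let $x_\pm$ be the two extreme points, and let $I$ consist of the other spare legs. By the counts in Step II,
$$\text{the }v_i,\ i\in I,\text{ span }N'\text{ after any four of them are deleted.}\tag{4.1}$$
Since $|I|\ge r+3$, there is a nonzero relation $(\beta_i)$ that vanishes on the leftmost and rightmost legs of $I$. Let $\tau>0$ be the first time at which two legs $a,b\in I$ meet. Propositions 4.2.1 and 4.1.2 allow us to pass to $\Gamma'=\Gamma_\tau/a$. We call this a *slide*.

Both moves preserve the core and remove one leg. ∎

### 4.4. Proof of Theorem B

There are at most $n$ moves, and none increases $\sum\|v_i\|$. Each is found by inspecting the spines and doing linear algebra with $B$ vectors. By Cramer's rule the $\beta_i$ may be taken polynomially bounded in the degree. A slide then multiplies a common denominator of the edge lengths by a polynomially bounded integer. So $\Gamma^\flat$ is computed in polynomial time, and we may assume that $n\le n(g,r)$.

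Only finitely many graphs $G$ now occur. For each one, fix finitely many affine étale charts $U\to\overline{\mathcal M}_{g,n}$ over $\mathbb Q$, with node parameters $t_e$, covering the stratum of $G$ with all its labellings. Embed each chart in an affine space, with the $t_e$ among the coordinates. Then $G$ with edge lengths $\ell_e$ is realizable if and only if some chart contains a $K$-point of $Z_v$ with integral coordinates and $\operatorname{val}t_e=\ell_e$.

Over the smooth locus of $U$, the Jacobian, its group law and the sections $[p_i-p_1]$ are given by finitely many fixed formulas. Computing $\Phi_v$ by doubling and adding takes $O(\log(2+\sum\|v_i\|))$ group operations. Each operation splits into a bounded number of cases, and multiplies degrees and bit sizes by a bounded factor. We also split according to which coordinates vanish, and add one variable to encode the inequations. This leaves polynomially many questions of the following form.

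*Given a subvariety of a torus of bounded dimension, defined over $\mathbb Q$ by equations of polynomial degree and size, does its tropicalization meet a given rational polyhedron?*

Let $\mathfrak a$ be the ideal generated by the homogenized equations. The tropicalization is the set of weights $w$ for which $\operatorname{in}_w\mathfrak a$ contains no monomial [MS, Ch. 3]. In a bounded number of variables, all reduced Gröbner bases of $\mathfrak a$ have degree at most some polynomially bounded $R$ [Du]. So $\operatorname{in}_w\mathfrak a$ is constant on the cells of the hyperplane arrangement that compares monomials of degree at most $R$.

This arrangement has polynomially many cells. On each cell, compute $\operatorname{in}_w\mathfrak a$ by linear algebra in degrees at most $R$. Then test whether its radical contains the product of the variables. By the effective Nullstellensatz [Kol], this is again linear algebra of polynomial size. Linear programming decides which cells meet the polyhedron. ∎

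## 5. Enumerative invariants

### 5.1. Multiplicities

For commensurable lattices $\Lambda,L\subset\mathbb R$, write $[\Lambda:L]=[\Lambda:\Lambda\cap L]/[L:\Lambda\cap L]$.

On each of finitely many charts of $\overline{\mathcal M}_{g,n}$, edge lengths are valuations of node parameters. Functions with $\mathbb Q$-independent valuations are algebraically independent, and the valuation is monomial on the field they generate. Hence a curve that lifts in $W$ has rank at most $d$.

Suppose that $\Gamma$ has rank $d$. Then every lift in $W$ lies over the generic point of a component of $W_v$, and induces a valuation $\xi$ on the function field of its coarse space. A monomial valuation has finitely many extensions to a finite extension, so only finitely many $\xi$ occur. Each has residue field $\mathbb C$, and its value group $\Lambda_\xi$ is commensurable with $L(\Gamma)$.

**Definition 5.1.1.** If $\Gamma$ has rank $d$, put
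$$m(\Gamma)=\sum_\xi\frac{[\Lambda_\xi:L(\Gamma)]}{|\mathrm{Aut}\,\xi|},$$
where $\mathrm{Aut}\,\xi$ is the automorphism group of the generic marked curve of the component. If the rank exceeds $d$, put $m(\Gamma)=0$.

The same definition in genus zero gives $m=1$ on trivalent trees. Theorem C(1) is then the Nishinou–Siebert formula in the form of [R1, Theorem C].

From now on let $K=\mathbb C((t^{\mathbb R}))$, over which every such $\xi$ is realized. Consider a set $\mathcal X$ of $K$-points of a complex variety, consisting of all points that induce one of finitely many valuations of this kind. Fix a lattice $L$ commensurable with their value groups, and define the *mass* $\mu(\mathcal X)=\sum_\xi[\Lambda_\xi:L]$.

**Lemma 5.1.2.** *Let $\mathcal R\to\mathcal X$ be a map of such sets, induced by a morphism. Suppose that every fiber has $k$ points, each algebraic over its image. Then $\mu(\mathcal R)=k\mu(\mathcal X)$.*

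*Proof.* Let $x$ induce $\xi$, and let $\xi'$ extend $\xi$. The number of points over $x$ that induce $\xi'$ is the local degree of $\xi'/\xi$. Both residue fields are $\mathbb C$, so by Ostrowski's theorem this degree is $[\Lambda_{\xi'}:\Lambda_\xi]$. Sum over $\xi'$ and $\xi$. ∎

### 5.2. Proof of Theorem C

Evaluation at $p_1$ identifies the space of maps with $Z_v\times T$. Its tangent spaces have dimension at least $d+r$, with equality exactly at unobstructed points. By generic smoothness, $\mathcal N$ is therefore the degree of $W_v\times T\to T'$.

Give $\mathbb C(T')$ the monomial valuation defined by $\gamma$. The degree is the sum of the ramification indices of its extensions, each divided by the order of the generic automorphism group. An extension determines a tropical map $(\Gamma,h)$ evaluating to $\gamma$. Since $L(\gamma)\subset L(\Gamma,h)$, the curve $\Gamma$ has rank $d$, and the coordinates of the first leg are independent over $L(\Gamma)_{\mathbb Q}$.

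The extension is thus the monomial extension of some $\xi$ along $T$, and its ramification index is $[\Lambda_\xi:L(\Gamma)]\,[L(\Gamma,h):L(\gamma)]$. Conversely, every pair $(\xi,h)$ with $h$ evaluating to $\gamma$ gives such an extension. This proves (1).

For (2), consider one move $\Gamma\rightsquigarrow\Gamma'$ of Section 4.3, where $\Gamma$ has rank $d$. For a merge, let $\tau$ be the distance from $u_a$ to $\Sigma$, and put $\kappa=1$. For a slide, keep $\tau$ as before and put $\kappa=|\beta_a-\beta_b|$. In both cases
$$L(\Gamma)_{\mathbb Q}=L(\Gamma')_{\mathbb Q}+\mathbb Q\tau .$$
A move therefore lowers the rank by at most one, so $m(\Gamma^\flat)$ is defined. The moves preserve lifting in $W$, which gives the assertion about vanishing.

Assume now that $m(\Gamma)\ne0$. Then $\Gamma'$ lifts in $W$, so it has rank $d-1$, and $\tau\notin L(\Gamma')_{\mathbb Q}$. We prove that
$$\frac{m(\Gamma)}{m(\Gamma')}=\frac{[L(\Gamma')\oplus\mathbb Z\tau:L(\Gamma)]}{\kappa}.\tag{5.1}$$
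For a merge the right side is $1$.

**Step I. There are no accidental coincidences.** Consider a merge with $N'\ne0$. Since $\tau\notin L(\Gamma')_{\mathbb Q}$, the vertex $u_a$ is trivalent, lies outside $\Sigma$, and disappears in $\Gamma'$. Its two branches contain $a$ and $b$. So it differs from the vertices $u_j,y_j$ for $j\in A$, and these survive in $\Gamma'$.

If $u_a$ lies in a tooth, then $w_k(u_a)-w_k(u_j)\equiv\tau$ modulo $L(\Gamma')$. If $u_a$ lies on the spine, then the spine is a ray, and the difference is congruent to $k\tau$ with $k\ge1$. In either case it is nonzero. Hence a point slightly closer to $\Sigma$ than $u_a$ is still $s$-shielded. As in Lemma 4.1.1, $v_a\otimes[p_b-p_a]$ is small. If $N'=0$, this class is zero.

Now consider a slide. We claim that each leg $i$ of $I\setminus\{a\}$ is the only tooth at its point of $\Gamma'$. Suppose it shares that point with another tooth. By (4.1) there is a relation that moves $i$ and fixes the other tooth. Slide $\Gamma'$ along it by a small amount outside $L(\Gamma')_{\mathbb Q}$. By Proposition 4.2.1 the result lifts in $W$. But it has $n-1$ legs and rank $d$, which is impossible. The same argument shows that each leg of $I$ is the only tooth at its point of $\Gamma$.

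**Step II. Every lift is good.** The numbers $\alpha_j$ were chosen canonically, and the norms are compatible with field extension. So the collection of good subsets of a lift depends only on the induced valuation $\xi$.

The connected family in Proposition 3.3.1 maps continuously to the finite set of these valuations. It therefore induces a single valuation. Since it contains a good member, all its members are good. This applies to both $\Gamma$ and $\Gamma'$, which carry the same shield.

**Step III. Matching the lifts.** Let $\mathcal X$ be the set of $K$-points of $W$ with skeleton $\Gamma$. Let $\mathcal X'$ be the set of pairs $(x',\zeta)$, where $x'$ is a $K$-point of $W$ with skeleton $\Gamma'$ and $\operatorname{val}\zeta=\tau$. All marked curves in this step have more than $2g+2$ markings, so they have no automorphisms. With $L=L(\Gamma')\oplus\mathbb Z\tau$, we have
$$\mu(\mathcal X)=\frac{m(\Gamma)}{[L:L(\Gamma)]},\qquad\mu(\mathcal X')=m(\Gamma').$$

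Order the subsets of $A$, and partition both sets according to the first good subset $S$. Let $y$ be the marked curve obtained by forgetting $S$ and the moving legs, namely $a$ for a merge and $I$ for a slide. Partition further according to the valuation induced by $y$. It suffices to compare corresponding parts.

By approximation, there is a rational function $z$ on $C$, defined over a finite extension of $\mathbb C(y)$, with the following property.

- For a merge, $z$ is a coordinate on the closed disc bounded by $u_a$, with $z(p_b)=0$ and with valuation $\tau$ at $u_a$.
- For a slide, $z$ is a coordinate on the closed annulus over $[x_-,x_+]$, oriented as in Proposition 4.2.1.

Consider all conjugates of $z$ over $\mathbb C(y)$ that have this property. Their number $\nu\ge1$ is constant on the part.

Given $x\in\mathcal X$ and one of these functions $z$, proceed as follows. For a merge, put $\zeta=z(p_a)$ and move $p_a$ to $p_b$. For a slide, choose one of the $\kappa$ solutions of
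$$\zeta^{\beta_a-\beta_b}=z(p_b)/z(p_a),$$
and replace each $p_i$, $i\in I$, by $p_i(\zeta)$. The change in $\Phi$ is small, by Step I for a merge and by the proof of Proposition 4.2.1 for a slide. Cancel it by moving the points of $S$, as in Proposition 3.3.2.

The resulting curve $x'$ has skeleton $\Gamma'$ by Step I, and lies in $W$ by Lemma 2.3.2. It has the same $S$ and the same $y$. The construction can be run backwards from any $(x',\zeta)$ and $z$, and the two constructions are inverse by the uniqueness in Proposition 3.3.2.

Let $\mathcal R$ be the set of tuples $(x,z,\zeta,x')$ obtained in this way. Membership in $\mathcal R$ depends only on the induced valuation. The corrected points are isolated solutions of algebraic equations, so each tuple is algebraic over $x$ and over $(x',\zeta)$. The fibers of $\mathcal R$ over $\mathcal X$ have $\kappa\nu$ points, and its fibers over $\mathcal X'$ have $\nu$ points. Lemma 5.1.2, summed over the parts, gives $\kappa\,\mu(\mathcal X)=\mu(\mathcal X')$. This is (5.1). ∎
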